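\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Blow-up in the quasilinear Keller--Segel system]
{Finite-time blow-up in the fully parabolic quasilinear Keller--Segel system: the full supercritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fully parabolic system
\[
\begin{cases}
u_t=\nabla\cdot\bigl((1+u)^{m-1}\nabla u-u(1+u)^{q-1}\nabla v\bigr),\\
v_t=\Delta v-v+u
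\end{cases}
\]
with no-flux conditions in a ball of $\R^n$, $n\ge2$. Unbounded solutions exist when $m-q<\frac{n-2}n$, and all solutions are global when $q\le0$. It has been expected that finite-time blow-up occurs for all supercritical exponents with $q>0$, but this was known only for $\max\{m,q\}\ge1$ and in part of the remaining region. We prove it in the whole range and at every mass. We also obtain finite-time blow-up at large mass on the critical line $m-q=\frac{n-2}n$, $q>0$, provided that $m<1$ or $n\le4$. Thus, for $n\in\{2,3,4\}$, finite-time blow-up is possible if and only if $q>0$ and $m-q\le\frac{n-2}n$. For $m<1$, we write the signal gradient as an elliptic field plus a correction, and remove the time derivative in this correction by a change of unknown. A maximum principle then keeps the correction small up to the blow-up time. For $m\ge1$, a weighted Pohozaev identity bounds the negative energy by a sublinear power of the dissipation.
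\end{abstract}

\maketitle

\section{Introduction and statement of main results}

In the Keller--Segel model \cite{KS}, cells diffuse and climb the gradient of a chemical which they secrete. If the cells occupy a finite volume, both their motility and their response to the signal depend on the density \cite{PH}. The standard prototype for these effects is
\begin{equation}\label{eq:model}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v),&x\in\Om,\ t>0,\\
v_t=\Delta v-v+u,&x\in\Om,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Om,\ t>0,\\
(u,v)=(u_0,v_0),&x\in\Om,\ t=0,
\end{cases}
\end{equation}
where
\[
D(s)=(1+s)^{m-1},\qquad S(s)=s(1+s)^{q-1},\qquad m,q\in\R.
\]
Here $u$ is the cell density, $v$ is the signal concentration, and $\Om=B_R(0)\subset\R^n$ with $n\ge2$. The mass $M=\int_\Om u$ is conserved. We ask for which $(m,q)$ a solution can cease to exist in finite time.

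Boundedness is governed by the difference $m-q$. If $m-q>\frac{n-2}n$, all solutions are global and bounded \cite{TW,ISY}. If $m-q<\frac{n-2}n$, there are unbounded solutions of every mass \cite{W10}. The lifespan of these solutions depends on $q$ separately, since Winkler \cite{W19} showed that all solutions are global when $q\le0$. For a parabolic--elliptic simplification with $m\le1$, Winkler and Djie \cite{WD} obtained finite-time blow-up for all supercritical exponents with $q>0$.

Less is known for \eqref{eq:model} itself. Extending the energy method that Winkler \cite{W13} developed for $m=q=1$, Cie\'slak and Stinner \cite{CS12,CS14,CS15} proved that there are radial solutions of any prescribed mass which blow up in finite time whenever
\begin{equation}\label{eq:CS}
m-q<\frac{n-2}n\qquad\text{and}\qquad\max\{m,q\}\ge1.
\end{equation}
The closest work to ours is that of Cao and Fuest \cite{CF}, who added pointwise upper estimates to this method and reached certain exponents with $\max\{m,q\}<1$. For $n=2$, their condition is $m<q<2m$. As they record, finite-time blow-up is expected for \emph{every} supercritical pair with $q>0$.

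On the critical line $m-q=\frac{n-2}n$ the mass matters. For $n=2$ and $m=q=1$, radial finite-time blow-up above the mass $8\pi$ is due to Herrero and Vel\'azquez \cite{HV} and to Mizoguchi and Winkler \cite{MW}; see \cite{MLL,MX} for recent energy--dissipation estimates. Lauren\c{c}ot and Mizoguchi \cite{LM} treated $q=1$ and $n\in\{3,4\}$ with porous medium diffusion. For other critical exponents, Winkler \cite{W22} constructed unbounded solutions of large mass without deciding whether they are global.

The purpose of this paper is to confirm the expectation in \cite{CF}, and to treat the whole critical line in dimensions $n\le4$. We draw on a multiplier from the recent study of a planar chemotaxis--haptotaxis system by Mao and Xiang \cite{MX}, which is described below.

Our initial data are explicit. Put
\[
p:=1+q-m,
\]
so that $m-q\le\frac{n-2}n$ means $p\ge\frac2n$, and $m<1$ means $p>q$. For $\kappa\in(0,n]$, $M>0$, $\varepsilon\in(0,R)$ and $r=|x|$, let
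\begin{equation}\label{eq:data}
\begin{gathered}
w_0=A(r^2+\varepsilon^2)^{-\kappa/2},\qquad A=\frac M{|\Om|}(R^2+\varepsilon^2)^{\kappa/2},\\
u_0=\Bigl(1-\frac\kappa n\,\frac{r^2}{r^2+\varepsilon^2}\Bigr)w_0,\qquad v_0=(1-\Delta_N)^{-1}u_0,
\end{gathered}
\end{equation}
where $\Delta_N$ is the Neumann Laplacian. These functions are smooth and positive. The mean of $u_0$ over $B_r$ is $w_0(r)$, so $\int_\Om u_0=M$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $m<1$ and $q>0$. Assume one of the following.
\begin{enumerate}
\item[(i)] $m-q<\frac{n-2}n$, $M>0$, and $\frac2p<\kappa<\min\{n,\frac2q\}$. Put $\beta=\kappa q$.
\item[(ii)] $m-q=\frac{n-2}n$, $M\ge M_*$, and $\kappa=n$, where $M_*$ is a sufficiently large constant depending only on $n$. Put $\beta=(n-1)q$.
\end{enumerate}
Then there exist $C,\varepsilon_0>0$ such that, for every $\varepsilon\in(0,\varepsilon_0)$, the solution of \eqref{eq:model} with the data \eqref{eq:data} has maximal existence time
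\[
\Tm\le C\varepsilon^\beta,\qquad\text{and}\qquad\limsup_{t\to\Tm}\|u(t)\|_{L^\infty(\Om)}=\infty.
\]
\end{theorem}

\begin{remark}
The interval for $\kappa$ in (i) is nonempty, because $p>\max\{\frac2n,q\}$. No lower bound on $m$ is imposed, and $q$ may be arbitrarily close to zero. By \cite{W19}, the condition $q>0$ cannot be relaxed.
\end{remark}

For the part of the critical line with $m\ge1$, we use the energy
\begin{equation}\label{eq:energy}
\cF(u,v)=\int_\Om G(u)-\int_\Om uv+\frac12\int_\Om(|\nabla v|^2+v^2),
\end{equation}
where $G''=D/S$ and $G(1)=G'(1)=0$.

\begin{theorem}\label{thm:critical}
Let $n\in\{2,3,4\}$, $m\ge1$ and $m-q=\frac{n-2}n$. For every $M>0$ there exist $L,C>0$ with the following property. If $u_0,v_0\in W^{1,\infty}(\Om)$ are positive and radial, $\int_\Om u_0=M$ and $\cF(u_0,v_0)\le-L$, then the solution of \eqref{eq:model} blows up at a time
\[
\Tm\le C\bigl(-\cF(u_0,v_0)\bigr)^{-1/2}.
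\]
If $M$ is sufficiently large, the data \eqref{eq:data} with $\kappa=n$ satisfy this condition for all small $\varepsilon$.
\end{theorem}

Together with the results recalled above, the two theorems give the following classification.

\begin{corollary}\label{cor}
Let $\Om\subset\R^n$ be a ball.
\begin{enumerate}
\item[(i)] Let $n\ge2$ and $m-q<\frac{n-2}n$. Then \eqref{eq:model} has solutions that blow up in finite time if and only if $q>0$, and in that case it has such solutions of every mass.
\item[(ii)] Let $n\in\{2,3,4\}$ and $m,q\in\R$. Then \eqref{eq:model} has solutions that blow up in finite time if and only if $q>0$ and $m-q\le\frac{n-2}n$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $n\ge5$, the only exponents that we leave undecided are those with $m-q=\frac{n-2}n$ and $m\ge1$. We do not claim that the constant $M_*$ is optimal.
\end{remark}

For Theorem~\ref{thm:main} we do not use the energy. Its dissipation carries the weight $S(u)\sim u^q$, which for $q<1$ gives little control over thin dense shells. We start instead from a decomposition resembling one in \cite[Section~2]{MX}. There the parabolic signal is written as $v=\Phi-\Psi_t$ with elliptic potentials $\Phi$ and $\Psi$, and the uncontrolled time derivative is eliminated from another equation by changing its unknown. If a bar denotes the mean over $B_r$, the corresponding decomposition here is
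\[
-\frac nr v_r=\bar u-\bar v-\partial_t\bar v.
\]
We show that the last two terms are of lower order, up to a logarithm at the origin, as long as $\bar u$ is almost decreasing in $r$ and less singular than $r^{-2/q}$ (Lemma~\ref{lem:signal}).

The main difficulty is to propagate these two properties. This requires pointwise control of $u$, whose equation contains $v_t$ through $\Delta v$, whereas we can estimate only the means of $v_t$. We remove this term by passing to the unknown $\Lambda(u)+v-\bar v$, where $\Lambda'=(1-D)/S$. As is familiar from triangular cross-diffusion systems, this diagonalizes the principal part. We then prove
\[
\Lambda(u)+v-\bar v\le\Lambda\bigl(\bar u\exp(-r^a\bar u^\gamma)\bigr)
\]
near the origin, with $(a,\gamma)$ close to $(2,q)$ (Lemma~\ref{lem:maximum}). This single inequality returns both properties. Auxiliary functions of this kind go back to Friedman and McLeod \cite{FM}, and were applied to $\bar u$ in parabolic--elliptic chemotaxis by Souplet and Winkler \cite{SW}. Blow-up then follows by comparing $\bar u$ with a subsolution, in the manner of J\"ager and Luckhaus \cite{JL}.

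For Theorem~\ref{thm:critical} we follow the scheme of \cite{W13}. The required estimate $-\cF\le C(1+\cD)^{2/3}$, with $\cD$ the dissipation, comes from the $n$-dimensional analogue of the multiplier $(x\cdot\nabla v)\ln(r/R)$ in \cite[Lemma~4.3]{MX}.

Section~\ref{sec:signal} estimates the signal, Section~\ref{sec:blowup} proves Theorem~\ref{thm:main}, and Section~\ref{sec:critical} proves Theorem~\ref{thm:critical} and Corollary~\ref{cor}.

We write $\|\cdot\|_s$ for the norm of $L^s(\Om)$, identify radial functions with their profiles, and set
\[
\bar f(r)=\frac n{r^n}\int_0^rs^{n-1}f(s)\dd s,\qquad \ell=\ell(r)=\ln\frac{eR}r\ge1.
\]
Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n,R,m,q,\kappa$ and $M$. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Elliptic approximation of the signal}\label{sec:signal}

In this section we compare the signal gradient with the field generated instantaneously by the cells. We begin with the standard local theory; see \cite{Amann,TW,CS12}.

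\begin{lemma}\label{lem:local}
For positive radial $u_0,v_0\in W^{1,\infty}(\Om)$, problem \eqref{eq:model} has a unique maximal classical solution on an interval $[0,\Tm)$. It is positive and radial, it conserves $\int_\Om u$, and
\begin{equation}\label{eq:extend}
\Tm<\infty\quad\Longrightarrow\quad\limsup_{t\to\Tm}\|u(t)\|_\infty=\infty.
\end{equation}
\end{lemma}

Until the end of Section~\ref{sec:blowup}, we assume the hypotheses of Theorem~\ref{thm:main} and take the data \eqref{eq:data}. In both cases of the theorem, $q<p$ and $\kappa q<2$. By parabolic regularity, $u$ and $v$ are smooth in $\Om\times[0,\Tm)$, and $\nabla v$ is continuous on $\overline\Om\times[0,\Tm)$. Define
\[
w=\bar u,\qquad z=-\frac nrv_r,\qquad\theta=v-\bar v=-\frac1{nr^n}\int_0^rs^{n+1}z(s)\dd s.
\]
Then $rw_r=n(u-w)$ and $r\bar v_r=n\theta$. Averaging \eqref{eq:model} over $B_r$ gives
\begin{align}
w_t&=D(u)\Bigl(w_{rr}+\frac{n+1}rw_r\Bigr)+S(u)z,\label{eq:w}\\
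z&=w-\bar v-\bar v_t.\label{eq:z}
\end{align}
Since $u_0$ is radially decreasing, the maximum principle for the equation of $\partial_rv_0$ shows that $\partial_rv_0\le0$. Also $z(\cdot,0)=w_0-\bar v_0$. Hence
\begin{equation}\label{eq:initial}
u_0\le w_0,\qquad0\le z(\cdot,0)\le w_0,\qquad\theta(\cdot,0)\le0.
\end{equation}

We next fix the exponents used in the argument.

\begin{lemma}\label{lem:parameters}
There exist $\eta\in(0,1)$ and $X>0$ such that the numbers
\[
a=2+\eta,\qquad\gamma=q+p\eta,\qquad\mu=1-p\eta,\qquad\delta=1-\frac{aq}{2\gamma}
\]
satisfy
\begin{equation}\label{eq:parameters}
\gamma<p,\qquad\kappa\gamma<a,\qquad\max\Bigl\{m,1-\frac2n\Bigr\}<\mu<1,\qquad0<\delta<1,
\end{equation}
the continuous function
\[
H(y)=q\,\frac{e^y-1}y-\gamma+qe^y\Bigl(\frac an-\gamma(1-e^{-y})\Bigr)
\]
is positive on $[0,X]$, and
\begin{equation}\label{eq:alternative}
\text{either}\quad n\gamma<a\quad\text{or}\quad n\gamma(1-e^{-X})>a.
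\end{equation}
\end{lemma}

\begin{proof}
We have $2\gamma-aq=(2p-q)\eta>0$, so $0<\delta<1$. The other conditions in \eqref{eq:parameters} hold for small $\eta$. For small $\eta$ we also have $n\gamma\ne a$, since $n\gamma-a=nq-2+(np-1)\eta$ and $np\ge2$.

Consider $y\ge0$ with $n\gamma(1-e^{-y})\le a$, so that the last term of $H(y)$ is nonnegative. Since $(e^y-1)/y\ge1+y/2$, we get
\[
H(y)\ge\frac q{2np}-p\eta\quad\text{if }y\ge\frac1{np},\qquad
H(y)\ge\frac qn-p\eta\quad\text{if }y\le\frac1{np}.
\]
In the second case we used $\gamma(1-e^{-y})\le py\le1/n$. Thus $H(y)>0$ for all such $y$ when $\eta$ is small. If $n\gamma<a$, take $X=1$. Otherwise take $X$ slightly larger than the root of $n\gamma(1-e^{-y})=a$.
\end{proof}

We shall fix a small radius $r_0<\min\{\frac12,R\}$, then a small time $t_0=t_0(r_0)<1$, and consider $\varepsilon\in(0,r_0)$. Put
\[
\xi=r^aw^\gamma.
\]
We call $T\in[0,\min\{t_0,\Tm\})$ \emph{admissible} if, for all $t\in[0,T]$,
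\begin{align}
u&\le(1+r^\delta)w&&\text{on }(0,R],\label{H1}\\
|z|&\le r_0^{-1}\ell w&&\text{on }(0,R],\label{H2}\\
\xi&\le X&&\text{on }(0,r_0].\label{H3}
\end{align}
The constants $c,C$ do not depend on $r_0$. Constants that may depend on $r_0$ are denoted by $\tilde C$. No constant depends on $\varepsilon$, $t_0$ or $T$. For $t<0$ we set $u(t)=u_0$ and $w(t)=w_0$.

The following lemma collects the direct consequences of admissibility.

\begin{lemma}\label{lem:basic}
Let $t_0(r_0)$ be sufficiently small, and let $T$ be admissible. Then, for $t\in[0,T]$ and $0<r\le\varrho\le R$,
\begin{gather}
cw(\varrho,t)\le w(r,t)\le\Bigl(\frac\varrho r\Bigr)^nw(\varrho,t),\qquad c\le w\le Cr^{-n},\qquad u\le Cw,\label{eq:monotone}\\
|S(u)v_r|\le\tilde Cr^{\delta-1}w,\label{eq:flux}\\
|u-u_0|+|w-w_0|\le r_0w_0\quad\text{on }[r_0,R],\label{eq:outer}\\
w(\varrho,t-s)\le Cw(\varrho,t)\quad\text{for }0\le s\le\varrho^2.\label{eq:time}
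\end{gather}
In particular, $w\ge cr_0^{-\kappa}$ on $(0,r_0]\times[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{H1}, $(\ln w)_r\le nr^{\delta-1}$. Moreover, $r^nw$ increases in $r$, and $w(R,t)=M/|\Om|$. This proves \eqref{eq:monotone}. By \eqref{H3} for $r\le r_0$ and by \eqref{eq:monotone} for $r\ge r_0$, we have
\[
S(u)\le Cw^q\le\tilde Cr^{2\delta-2}.
\]
Now \eqref{eq:flux} follows from \eqref{H2}, since $r^\delta\ell\le C$.

On $\{r_0/2\le r\le R\}\times[0,T]$, both $u$ and $S(u)\nabla v$ are bounded by $\tilde C$, and so is the $C^1$ norm of $u_0$. There we regard the first equation of \eqref{eq:model} as a linear, uniformly parabolic equation in divergence form, with a conormal condition at $r=R$. The H\"older estimates up to the initial time \cite[Chapter~VI]{Lieberman} give $|u-u_0|\le\tilde Ct^\alpha$ on $[r_0,R]$ for some $\alpha=\alpha(r_0)>0$. By conservation of mass,
\[
r^n(w-w_0)=-n\int_r^Rs^{n-1}(u-u_0)\dd s.
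\]
As $w_0\ge M/|\Om|$, we obtain \eqref{eq:outer} for small $t_0$. The last assertion of the lemma follows from \eqref{eq:monotone}, \eqref{eq:outer} and $\varepsilon<r_0$.

Let $\phi(s)=\int_0^sD$. Since $\max\{m,0\}<\mu<1$,
\begin{equation}\label{eq:phi}
0\le\phi(s)\le\min\{s,Cs^\mu\},\qquad s\ge0.
\end{equation}
Choose $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and let $y(t)=\int_\Om u\,\chi(x/\varrho)\dd x$. By \eqref{eq:monotone}, $y\asymp\varrho^nw(\varrho,\cdot)$. Testing $u_t=\Delta\phi(u)-\nabla\cdot(S(u)\nabla v)$ and using \eqref{eq:flux} and \eqref{eq:phi}, we find
\[
|y'|\le(C\varrho^{-2}+\tilde C\varrho^{\delta-2})y.
\]
Over a time interval of length at most $\min\{\varrho^2,t_0\}$, the function $\ln y$ therefore changes by at most $C+\tilde Ct_0^{\delta/2}\le C+1$. This proves \eqref{eq:time}.
\end{proof}

The estimate \eqref{eq:time} compares past and present values of $w$ on exactly the scales that the heat kernel sees. We use it to bound the correction in \eqref{eq:z} by the present value of $w$.

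\begin{lemma}\label{lem:signal}
Let $t_0(r_0)$ be sufficiently small, and let $T$ be admissible. Then, on $(0,R]\times[0,T]$,
\begin{equation}\label{eq:signal}
|z-w|\le C\ell w^\mu+r_0w,
\end{equation}
and
\begin{equation}\label{eq:theta}
|z|\le C\ell w,\qquad|\theta|+r|\theta_r|\le Cr^2\ell w.
\end{equation}
\end{lemma}

\begin{proof}
Fix $r$ and $t$. For $s>0$, put
\[
\psi_s=|B_r|^{-1}e^{s\Delta_N}\mathbf 1_{B_r},\qquad\varrho=\min\{r+\sqrt s,R\}.
\]
By \eqref{eq:time}, and since $w(R,\cdot)$ is constant,
\begin{equation}\label{eq:past}
w(\varrho,t-s)\le Cw(\varrho,t)\le Cw(r,t)\qquad\text{for all }s>0.
\end{equation}
Our choice of $v_0$ gives $v(t)=\int_0^\infty e^{s(\Delta_N-1)}u(t-s)\dd s$. Therefore
\begin{equation}\label{eq:vbar}
\bar v(r,t)=\int_0^\infty e^{-s}\int_\Om\psi_s\,u(t-s)\dd x\dd s.
\end{equation}
We have $0\le\psi_s\le C\varrho^{-n}$ and $\int_\Om\psi_s=1$. Splitting the inner integral at $|x|=\varrho$ and using \eqref{eq:monotone} and \eqref{eq:past}, we bound it by
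\[
Cw(\varrho,t)\le Cw(r,t)^\mu\varrho^{-n(1-\mu)}.
\]
Since $n(1-\mu)<2$, it follows that
\begin{equation}\label{eq:vbar-bound}
0\le\bar v(r,t)\le Cw(r,t)^\mu.
\end{equation}

To treat $\bar v_t$, recall that the Neumann heat kernel $\Gamma$ of $\Om$ satisfies
\[
s|\Delta_x\Gamma(x,y,s)|+\sqrt s\,|\nabla_x\Gamma(x,y,s)|\le Cs^{-n/2}e^{-c|x-y|^2/s},\qquad0<s\le1;
\]
see \cite{EI}. As $\int_\Om\Gamma\dd y=1$, the derivatives of $\psi_s$ at $x$ can be computed, up to sign, by integrating over either $B_r$ or $\Om\setminus B_r$. If $s\le r^2$, we use the set that does not contain $x$. If $s>r^2$, we use $B_r$. With a smaller $c$, this yields
\[
s|\Delta\psi_s|+\sqrt s\,|\nabla\psi_s|\le CK_s,\qquad K_s(x):=(r+\sqrt s)^{-n}e^{-c(|x|-r)^2/s}.
\]
Since $\psi_s$ is radial, we also have $|\nabla\psi_s(x)|\le|x|\sup_{B_{|x|}}|\Delta\psi_s|$. For $|x|\le r+\sqrt s$, the supremum of $K_s$ over $B_{|x|}$ is at most $CK_s(x)$. Consequently,
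\begin{equation}\label{eq:kernel}
|\Delta\psi_s|\le\frac CsK_s,\qquad|\nabla\psi_s|\le\frac Cs\min\{|x|,\varrho\}K_s.
\end{equation}
Let $\omega_s=\sqrt s/(r+\sqrt s)$. Then $\int_\Om K_s\le C\omega_s$, and $K_s\le C\omega_s\varrho^{-n}$ on $B_{\varrho/2}$. Hence every $g\ge0$ satisfies
\begin{equation}\label{eq:kernel-test}
\int_\Om K_sg\le C\omega_s\Bigl(\varrho^{-n}\int_{B_{\varrho/2}}g+\sup_{\Om\setminus B_{\varrho/2}}g\Bigr).
\end{equation}
In particular, $\|\Delta\psi_s\|_1+\|\nabla\psi_s\|_1$ is integrable near $s=0$. We may thus differentiate \eqref{eq:vbar} and obtain
\[
\bar v_t(r,t)=\int_0^te^{-s}\int_\Om\bigl(\phi(u)\Delta\psi_s+S(u)\nabla v\cdot\nabla\psi_s\bigr)\dd x\dd s,
\]
where $u$ and $v$ are evaluated at time $t-s$.

For the first term, we apply \eqref{eq:kernel-test} to $g=u^\mu$. By \eqref{eq:phi}, Jensen's inequality, \eqref{eq:monotone} and \eqref{eq:past},
\[
\int_\Om\phi(u)|\Delta\psi_s|\le C\frac{\omega_s}s\,w(r,t)^\mu.
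\]
For the second, we use \eqref{eq:flux} and take $g=\min\{|x|,\varrho\}^\delta w$. On $B_{\varrho/2}$ we have $g\le|x|^{\delta-n}\varrho^nw(\varrho,t-s)$, which is integrable. Therefore
\[
\int_\Om|S(u)\nabla v\cdot\nabla\psi_s|\le\tilde C\frac{\omega_s}s\varrho^\delta w(r,t)\le\tilde Cs^{\delta/2-1}w(r,t).
\]
Since $\int_0^t\omega_ss^{-1}\dd s=2\ln(1+\sqrt t/r)\le C\ell$, we arrive at
\[
|\bar v_t|\le C\ell w^\mu+\tilde Ct_0^{\delta/2}w.
\]
Together with \eqref{eq:z} and \eqref{eq:vbar-bound}, this proves \eqref{eq:signal} for small $t_0$.

As $w\ge c$, we deduce $|z|\le C\ell w$. Because $s^nw(s)$ increases, the integral formula for $\theta$ gives $|\theta|\le Cw(r)\int_0^rs\ell(s)\dd s\le Cr^2\ell w$. Finally, $r\theta_r=-r^2z/n-n\theta$.
\end{proof}

\section{Finite-time blow-up for $m<1$}\label{sec:blowup}

In this section we prove Theorem~\ref{thm:main}. We first show that every $T<\min\{t_0,\Tm\}$ is admissible, and then compare $w$ with a collapsing subsolution. Define
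\[
\Lambda(s)=\int_1^s\frac{1-D(\tau)}{S(\tau)}\dd\tau,\qquad\lambda(s)=s\Lambda'(s)=(1-D(s))(1+s)^{1-q}.
\]
Since $m<1$, the function $\Lambda$ is strictly increasing on $(0,\infty)$, and
\begin{equation}\label{eq:lambda}
\lambda(s)\asymp s^{1-q},\qquad|s\lambda'(s)|\le C\lambda(s)\qquad\text{for }s\ge1.
\end{equation}
We set
\[
V=we^{-\xi},\qquad J=\Lambda(u)+\theta-\Lambda(V),\qquad\cL=\partial_t-D(u)\Delta,
\]
and
\[
\sigma=1-\frac uw,\qquad b=\sigma+\xi\Bigl(\frac an-\gamma\sigma\Bigr).
\]
With this notation,
\begin{equation}\label{eq:logs}
r(\ln w)_r=-n\sigma,\qquad r(\ln\xi)_r=a-n\gamma\sigma,\qquad r(\ln V)_r=-nb.
\end{equation}

The point of the next identity is that it contains neither $v_t$ nor $\Delta v$.

\begin{lemma}\label{lem:identity}
On $(0,R)\times(0,\Tm)$ we have $\cL J=I_1+I_2$, where
\begin{align*}
I_1={}&-w\sigma-\theta+zQ,\\
Q={}&1-D+\frac{S'}n\,r\Lambda(u)_r-\frac Sw\lambda(V)(1-\gamma\xi),\\
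I_2={}&(\Lambda'D'-D\Lambda'')u_r^2+\frac D{r^2}\bigl(n^2b^2V\lambda'(V)-2n\theta\bigr)\\
&-\frac{D\lambda(V)}{r^2}\Bigl[(1-\gamma\xi)(n^2\sigma^2-2n\sigma)+\xi\bigl(a(n-2)+(a-n\gamma\sigma)^2\bigr)\Bigr].
\end{align*}
Here $D,D',S,S',\Lambda'$ and $\Lambda''$ are evaluated at $u$.
\end{lemma}

\begin{proof}
The first equation of \eqref{eq:model} and the relation $\Lambda'S=1-D$ give
\[
\cL\Lambda(u)=(\Lambda'D'-D\Lambda'')u_r^2+\frac{S'z}n\,r\Lambda(u)_r-(1-D)\Delta v.
\]
The second gives $\cL v=(1-D)\Delta v-v+u$. Using \eqref{eq:z} and $\Delta\bar v=-z-2n\theta/r^2$, we find
\[
\cL\theta=(1-D)\Delta v-w\sigma-\theta+(1-D)z-\frac{2nD}{r^2}\theta.
\]
The terms with $\Delta v$ cancel in the sum. Next, \eqref{eq:w} and \eqref{eq:logs} yield
\begin{align*}
\cL\ln w&=\frac{Sz}w+\frac D{r^2}(n^2\sigma^2-2n\sigma),\\
\cL\xi&=\gamma\xi\,\cL\ln w-\frac{D\xi}{r^2}\bigl(a(n-2)+(a-n\gamma\sigma)^2\bigr),\\
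\cL\Lambda(V)&=\lambda(V)(\cL\ln w-\cL\xi)-\frac D{r^2}n^2b^2V\lambda'(V).
\end{align*}
Combining these formulas proves the lemma.
\end{proof}

From now on, $o(1)$ denotes a quantity that tends to zero as $r_0\to0$, uniformly for $\varepsilon<r_0$, $0<r\le r_0$ and $t\in[0,T]$ with $T$ admissible. In this region $1/w=o(1)$ by Lemma~\ref{lem:basic}. By \eqref{H3}, we also have $V\asymp w$ and
\begin{equation}\label{eq:vartheta}
\vartheta:=r^2\ell w^q\le Cr^{2\delta}\ell=o(1)\,r^\delta.
\end{equation}
By \eqref{eq:theta} and \eqref{eq:lambda}, $|\theta|+r|\theta_r|\le C\lambda(V)\vartheta$. Moreover,
\[
\Lambda(Ve^y)-\Lambda(V)=\lambda(V)\bigl(y+O(y^2)\bigr)\qquad\text{for }|y|\le1.
\]
For small $r_0$ there is therefore a unique $h$ with $\Lambda(Ve^{-h})=\Lambda(V)-\theta$, and
\begin{equation}\label{eq:h}
h=\frac\theta{\lambda(V)}+O(\vartheta^2)=O(\vartheta),\qquad
\operatorname{sign}J=\operatorname{sign}\bigl(u-we^{-\xi-h}\bigr).
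\end{equation}

We now prove the main estimate. The drift makes $\cL J$ negative at a contact point, except possibly very close to the origin, where the logarithm in \eqref{eq:signal} matters. There the diffusion has the right sign, because $a>2$.

\begin{lemma}\label{lem:maximum}
Let $r_0$ and $t_0(r_0)$ be sufficiently small, and let $T$ be admissible. Then $J<0$ on $(0,r_0]\times[0,T]$.
\end{lemma}

\begin{proof}
We first examine the parabolic boundary. The function $\Lambda(u)-\Lambda(w)+\theta$ is smooth and even in $r$, and it vanishes at $r=0$. As $r\to0$, the difference $\Lambda(w)-\Lambda(V)$ is asymptotic to $\lambda(w)w^\gamma r^a$. Since $2<a<3$, the quotient $J/r^2$ extends continuously to $[0,r_0]\times[0,T]$. If it vanishes at $(0,t)$, then $J(r,t)>0$ for small $r>0$.

At $t=0$ we have $\sigma=\frac\kappa n\frac{r^2}{r^2+\varepsilon^2}$, and
\[
\xi\le C\sigma\,(r^2+\varepsilon^2)^{(a-\kappa\gamma)/2}=o(1)\,\sigma.
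\]
Thus $V\ge w_0(1-\xi)\ge u_0+\frac12\sigma w_0$. As $\theta(\cdot,0)\le0$, we get $J/r^2<0$ on $[0,r_0]\times\{0\}$.

At $r=r_0$, \eqref{eq:outer} and $\varepsilon<r_0$ give $u/w\le1-\frac\kappa{2n}+o(1)$ and $\xi\le Cr_0^{a-\kappa\gamma}=o(1)$. By \eqref{eq:h}, $J<0$ there.

Suppose the lemma is false, and take the first time at which $J/r^2$ has a zero in $[0,r_0]$. By the above, this time is positive and the zero lies in $(0,r_0)$. At that point,
\begin{equation}\label{eq:contact}
J=0,\qquad J_r=0,\qquad\cL J\ge0.
\end{equation}
All quantities below are evaluated there. By \eqref{eq:h}, $u=we^{-\xi-h}$. Hence $u\asymp w$, $\lambda(u)/\lambda(V)=1+O(\vartheta)$, and
\begin{equation}\label{eq:sigma}
\sigma=1-e^{-\xi}+O(\vartheta),\qquad
\sigma=\xi+\frac\theta{\lambda(V)}+O(\xi^2+\vartheta^2).
\end{equation}
In particular, $|\sigma|+|b|\le C(\xi+\vartheta)$. From $J_r=0$ and \eqref{eq:logs},
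\begin{equation}\label{eq:slope}
r\Lambda(u)_r=-n\lambda(V)\bigl(b+O(\vartheta)\bigr),\qquad r|u_r|\le Cu(\xi+\vartheta).
\end{equation}

We estimate $I_1$ first. Since $1-D=S\lambda(u)/u$, \eqref{eq:slope} gives
\[
Q=\frac{S\lambda(V)}u\Bigl[\frac{\lambda(u)}{\lambda(V)}-\frac{uS'}S\bigl(b+O(\vartheta)\bigr)-(1-\sigma)(1-\gamma\xi)\Bigr].
\]
The prefactor equals $(1-D)\lambda(V)/\lambda(u)=1+o(1)$, and $uS'/S=q+o(1)$. Therefore
\[
Q=\sigma+\gamma\xi(1-\sigma)-qb+o(1)\xi+O(\vartheta).
\]
The first relation in \eqref{eq:sigma} shows that
\[
\gamma\xi(1-\sigma)-qb=-\xi e^{-\xi}H(\xi)+O(\vartheta).
\]
We write $zQ=wQ+(z-w)Q$, and use $H\ge c$ on $[0,X]$, Lemma~\ref{lem:signal} and $|\theta|\le Cw\vartheta$. Recalling that $\mu-1=-p\eta$, we obtain
\begin{equation}\label{eq:I1}
I_1\le w\xi\bigl(-c+o(1)+C\ell w^{-p\eta}\bigr)+Cw\ell\vartheta.
\end{equation}

For $I_2$, put $N=w^{-p}r^{-2}$, so that $D\lambda(V)/r^2\asymp wN$. By \eqref{eq:lambda}, we have $|\Lambda'D'-D\Lambda''|\le CD\lambda(V)/u^2$. Hence \eqref{eq:slope} and the second relation in \eqref{eq:sigma} yield
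\begin{align*}
I_2&=\frac{D\lambda(V)}{r^2}\Bigl[2n\sigma-\frac{2n\theta}{\lambda(V)}-a(a+n-2)\xi+O(\xi^2+\vartheta^2)\Bigr]\\
&=\frac{D\lambda(V)}{r^2}\bigl[-(a-2)(a+n)\xi+O(\xi^2+\vartheta^2)\bigr].
\end{align*}
Since $N\xi=r^\eta w^{\gamma-p}=o(1)$ and $N\vartheta=\ell w^{q-p}\le\ell$, it follows that
\begin{equation}\label{eq:I2}
I_2\le w\xi\bigl(-cN+o(1)\bigr)+Cw\ell\vartheta.
\end{equation}

Finally, the choice of $a$ and $\gamma$ gives
\[
\ell w^{-p\eta}=\ell r^{2\eta}N^\eta,\qquad\frac{\ell\vartheta}\xi=\ell^2r^\eta N^\eta.
\]
Both quantities are $o(1)(1+N)$. Adding \eqref{eq:I1} and \eqref{eq:I2}, we find
\[
\cL J\le\bigl(-c+o(1)\bigr)w\xi(1+N)<0
\]
for small $r_0$. This contradicts \eqref{eq:contact}.
\end{proof}

With the sign of $J$ in hand, we can close the continuity argument.

\begin{lemma}\label{lem:closing}
If $r_0$ and $t_0(r_0)$ are sufficiently small and $\varepsilon<r_0$, then every $T\in[0,\min\{t_0,\Tm\})$ is admissible.
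\end{lemma}

\begin{proof}
By \eqref{eq:initial} and $\xi(\cdot,0)\le Cr^{a-\kappa\gamma}$, the time $T=0$ is admissible. The functions $r^{-\delta}(u/w-1)$, $|z|/(\ell w)$ and $\xi$, extended by zero at $r=0$, are continuous on $[0,R]\times[0,\Tm)$. It is therefore enough to show that \eqref{H1}--\eqref{H3} are strict on $[0,T]$ whenever $T$ is admissible.

For \eqref{H2} this follows from \eqref{eq:theta}, whose constant does not depend on $r_0$. Lemma~\ref{lem:maximum} and \eqref{eq:h} give
\begin{equation}\label{eq:steep}
u\le we^{-\xi+C\vartheta}\qquad\text{on }(0,r_0].
\end{equation}
By \eqref{eq:vartheta}, this implies $u\le(1+\frac12r^\delta)w$ on $(0,r_0]$. On $[r_0,R]$, \eqref{eq:initial} and \eqref{eq:outer} give
\[
u-w\le r_0w_0\le2r_0w\le\tfrac12r^\delta w.
\]
So \eqref{H1} is strict.

For \eqref{H3} we use \eqref{eq:alternative}. If $n\gamma<a$, then $\xi\le Cr^{a-n\gamma}=o(1)$ by \eqref{eq:monotone}. In the other case, suppose that $\xi(\cdot,t)$ reaches $X$ in $(0,r_0]$. At the smallest such radius, \eqref{eq:logs} and \eqref{eq:steep} imply
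\[
0\le r(\ln\xi)_r=a-n\gamma\sigma\le a-n\gamma(1-e^{-X})+o(1),
\]
which is impossible for small $r_0$.
\end{proof}

The estimate \eqref{eq:signal} now holds up to the time $\min\{t_0,\Tm\}$, and $t_0$ does not depend on $\varepsilon$. We can thus treat \eqref{eq:w} as a scalar equation. In the subsolution below, the factor $1+r$ absorbs the logarithm at the origin. In case (ii) it also keeps the associated density large away from the core.

\begin{lemma}\label{lem:subsolution}
Let $B=2^{-n-2}A$. There exists $c_1>0$ such that, if $r_0$ and $t_0(r_0)$ are sufficiently small, $\varepsilon<r_0$ and $\rho(t)=(\varepsilon^\beta-c_1t)^{1/\beta}$, then
\[
w(r,t)>W(r,t):=B(1+r)\bigl(r^2+\rho(t)^2\bigr)^{-\kappa/2}
\]
for $0\le r\le r_0$ and $0\le t<\min\{t_0,\Tm,\varepsilon^\beta/c_1\}$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $c_1$. Put $d=(r^2+\rho^2)^{1/2}\le2r_0$ and $U=W+\frac rnW_r$. Direct computation gives
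\[
U=\frac Wn\Bigl(n-\kappa+\kappa\frac{\rho^2}{d^2}+\frac r{1+r}\Bigr)
\]
and
\begin{align*}
W_{rr}+\frac{n+1}rW_r
&=W\Bigl[\frac{n+1}{r(1+r)}-\frac\kappa{d^2}\Bigl(n-\kappa+(\kappa+2)\frac{\rho^2}{d^2}+\frac{2r}{1+r}\Bigr)\Bigr]\\
&\ge\frac Wr-\frac{2n^2U}{d^2}.
\end{align*}
We always have $cdW\le U\le2W$. In case (i), and also whenever $r\le\rho$, we have $U\asymp W$. Hence, for small $r_0$,
\begin{equation}\label{eq:U}
U\ge1,\qquad W\ge1,\qquad S(U)\ge cd^{-\beta}.
\end{equation}

We have $w>W$ at $t=0$, and by \eqref{eq:outer} also at $r=r_0$. Suppose that there is a first contact point. It cannot lie on $r=0$, where $w_r=0<W_r$. At that point, therefore, $w=W$, $u=U$, $w_{rr}\ge W_{rr}$ and $w_t\le W_t$. Taking $r_0\le\frac14$, we infer from \eqref{eq:w} and \eqref{eq:signal} that
\begin{equation}\label{eq:touch}
\frac{W_t}{S(U)W}\ge\frac34+\frac{D(U)}{rS(U)}-\frac{2n^2(1+U)^{1-p}}{d^2W}-C\ell W^{-p\eta}.
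\end{equation}

Consider the third term on the right. In case (i) its size is at most $Cd^{\kappa p-2}=o(1)$. In case (ii) we have $1-p=1-\frac2n\ge0$ and $1+U\le3W$, so its size is at most $6n^2B^{-2/n}$. Since then $B\ge2^{-n-2}M/|B_1|$, this is at most $\frac18$ if $M\ge M_*(n)$.

As for the last term, if $r\ge\rho$, then $W\ge cr^{-\kappa}$ and $\ell W^{-p\eta}=o(1)$. If $r<\rho$, then $D(U)/S(U)\asymp W^{-p}$, and
\[
\ell W^{-p\eta}=\ell r^\eta\Bigl(\frac{W^{-p}}r\Bigr)^\eta\le o(1)\Bigl(1+\frac{D(U)}{rS(U)}\Bigr).
\]

For small $r_0$, the right-hand side of \eqref{eq:touch} is thus at least $\frac12$. Since $W_t=-\kappa\rho\rho'd^{-2}W$ and $\beta<2$, \eqref{eq:U} gives
\[
-\rho\rho'\ge cd^{2-\beta}\ge c\rho^{2-\beta}.
\]
This means $c_1=-(\rho^\beta)'\ge c\beta$, which is false if $c_1$ is chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r_0$, $t_0$ and $c_1$ as in the preceding lemmas, and choose $\varepsilon_0\le r_0$ with $\varepsilon_0^\beta/c_1<t_0$. For $\varepsilon<\varepsilon_0$, Lemma~\ref{lem:subsolution} gives
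\[
u(0,t)=w(0,t)>B(\varepsilon^\beta-c_1t)^{-\kappa/\beta},\qquad0\le t<\min\{\Tm,\varepsilon^\beta/c_1\}.
\]
Hence $\Tm\le\varepsilon^\beta/c_1$, and \eqref{eq:extend} completes the proof.
\end{proof}

\section{Finite-time blow-up on the critical line for $m\ge1$}\label{sec:critical}

In this section we prove Theorem~\ref{thm:critical}. We assume $n\in\{2,3,4\}$, $m\ge1$ and $m-q=\frac{n-2}n$, so that $q\ge\frac2n$. Let $(u,v)$ be a positive radial solution of mass $M$. Testing the equations by $G'(u)-v$ and $v_t$ gives the well-known identity \cite{W10}
\begin{equation}\label{eq:dissipation}
\frac{d}{dt}\cF=-\cD,\qquad\cD:=\int_\Om v_t^2+\int_\Om S(u)|\nabla(G'(u)-v)|^2.
\end{equation}
We write
\[
f=v_t+v=\Delta v+u,\qquad P(s)=\int_0^s(1+\tau)^{\frac{n-2}n}\dd\tau,\qquad\zeta(r)=\int_r^Rs^{1-n}\dd s,
\]
and
\[
j=\nabla P(u)-u\nabla v=u\nabla(G'(u)-v),\qquad E(r)=\int_0^rs^{n-1}f(s)\dd s.
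\]
Since $u>0$, integration over $B_r$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:E}
r^{n-1}v_r\le E(r),\qquad|E(r)|\le Cr^{n/2}\|f\|_2.
\end{equation}

We first rewrite the energy by means of the field $Y=r^{n-2}\zeta(r)x$. For $n=2$ this is, up to sign, the field used in \cite{MX}.

\begin{lemma}\label{lem:pohozaev}
If $n\in\{3,4\}$, then for $t\in(0,\Tm)$,
\[
-\cF+\frac12\|v\|_2^2\le C\Bigl(1+\|v\|_2+\|f\|_2+\int_\Om|x||j|\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\omega=n|B_1|$. Since $\zeta(R)=0$,
\[
\int_\Om\Delta v\,Y\cdot\nabla v=\frac\omega2\int_0^R\zeta\,\partial_r(r^{n-1}v_r)^2\dd r=\frac12\int_\Om|\nabla v|^2.
\]
We insert $\Delta v=f-u$ and $u\nabla v=\nabla P(u)-j$, and integrate by parts. Together with $\int_\Om uv=\int_\Om|\nabla v|^2+\int_\Om fv$, this gives
\begin{equation}\label{eq:pohozaev}
-\cF+\frac12\|v\|_2^2=\int_\Om\bigl(P(u)\nabla\cdot Y-G(u)\bigr)+\int_\Om Y\cdot j+\int_\Om f\,(v+Y\cdot\nabla v).
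\end{equation}
Here $|Y|\le|x|$, and
\[
\nabla\cdot Y=\frac n{n-2}-\frac{2n-2}{n-2}\Bigl(\frac rR\Bigr)^{n-2}\le\frac n{n-2}.
\]
Moreover,
\[
G''(s)=\frac{(1+s)^{1-2/n}}s\ge(1+s)^{-2/n}=\frac n{n-2}P''(s).
\]
So $\frac n{n-2}P-G$ is concave, and hence at most $C(1+s)$. The first integral in \eqref{eq:pohozaev} is therefore at most $C$.

The radial derivative of $v+Y\cdot\nabla v=v+\zeta r^{n-1}v_r$ is $\zeta r^{n-1}(f-u)$. Integrating by parts, we see that the last integral in \eqref{eq:pohozaev} equals
\[
Mv(R)-\frac\omega2\int_0^Rr^{1-n}E^2\dd r+\int_\Om\zeta Eu.
\]
By \eqref{eq:E} and $n\le4$, we have $|\zeta E|\le Cr^{2-n/2}\|f\|_2\le C\|f\|_2$. Again by \eqref{eq:E},
\[
v(R)=\bar v(R)+R^{-n}\int_0^Rr^nv_r\dd r\le C(\|v\|_2+\|f\|_2).
\]
This proves the lemma.
\end{proof}

When $q<1$, the dissipation alone does not control the term with $j$. We supplement it with a pointwise bound for $u$.

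\begin{lemma}\label{lem:sublinear}
For $n\in\{2,3,4\}$ and $t\in(0,\Tm)$, we have $-\cF\le C(1+\cD)^{2/3}$.
\end{lemma}

\begin{proof}
Let first $n\in\{3,4\}$, and put
\[
\mathcal I=\int_\Om|x||j|,\qquad Z=1+\sup_{0<r\le R}r^nu(r).
\]
Since $1-q\le\frac12$ and $n\le4$, we have $r^2(1+u)^{1-q}\le CZ^{1/2}$. Thus
\begin{equation}\label{eq:I}
\mathcal I\le\cD^{1/2}\Bigl(\int_\Om|x|^2u(1+u)^{1-q}\Bigr)^{1/2}\le C\cD^{1/2}Z^{1/4}.
\end{equation}
Given $r\in(0,R]$, the mass bound provides $r'\in(r/2,r)$ with $u(r')\le Cr^{-n}$. Then $P(u(r'))\le Cr^{2-2n}$. We integrate $P(u)_r\le uv_r+|j|$ over $(r',r)$ and use \eqref{eq:E} to obtain
\[
c\bigl(r^nu(r)\bigr)^{2-2/n}\le r^{2n-2}P(u(r))\le C(1+\|f\|_2+\mathcal I).
\]
Hence $Z\le C(1+\|f\|_2+\mathcal I)$. By \eqref{eq:I} and Young's inequality,
\[
\mathcal I\le C\bigl(1+\|f\|_2+\cD^{2/3}\bigr).
\]
We insert this and $\|f\|_2\le\cD^{1/2}+\|v\|_2$ into Lemma~\ref{lem:pohozaev}. The terms linear in $\|v\|_2$ are absorbed by $\frac12\|v\|_2^2$, and the claim follows.

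If $n=2$, then $G(s)=s\ln s-s+1$ and $S(s)\ge s$. So $\cF$ differs by a constant from the energy $\cF_0$ of the classical system, and
\[
\cD\ge\cD_0:=\|\Delta v-v+u\|_2^2+\int_\Om u|\nabla(\ln u-v)|^2.
\]
By \cite[Proposition~1.1]{MLL}, all positive radial $(u,v)\in C^1(\overline\Om)\times C^2(\overline\Om)$ with $\int_\Om u=M$ and $\partial_\nu v=0$ satisfy
\[
-\cF_0\le C(M,R)\bigl(1+\ln(1+\cD_0)\bigr).
\]
This implies the claim.
\end{proof}

It remains to find data of low energy.

\begin{lemma}\label{lem:low-energy}
If $M$ is sufficiently large, the data \eqref{eq:data} with $\kappa=n$ satisfy $\cF(u_0,v_0)\to-\infty$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ do not depend on $M$. For $\varepsilon\le R/2$ we have $u_0\le CM\varepsilon^{-n}$ and $\int_{B_\varepsilon}u_0\ge2^{-n/2}M$. The first bound gives
\[
\int_\Om G(u_0)\le CM^{2-2/n}\zeta(\varepsilon)+C_M,
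\]
where $C_M$ does not depend on $\varepsilon$.

The function $v_0$ minimizes $\cF(u_0,\cdot)$ over $W^{1,2}(\Om)$. We compare it with $\tilde v=\tau M\zeta(\max\{r,\varepsilon\})$, where $\tau>0$. By the second bound and the Poincar\'e inequality,
\[
\int_\Om u_0\tilde v\ge2^{-n/2}\tau M^2\zeta(\varepsilon),\qquad
\int_\Om(|\nabla\tilde v|^2+\tilde v^2)\le C\tau^2M^2\zeta(\varepsilon).
\]
Fixing $\tau$ small, we conclude that
\[
\cF(u_0,v_0)\le\bigl(CM^{2-2/n}-cM^2\bigr)\zeta(\varepsilon)+C_M.
\]
The bracket is negative for large $M$, and $\zeta(\varepsilon)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By \eqref{eq:dissipation} and Lemma~\ref{lem:sublinear}, the function $y=-\cF$ is nondecreasing, and $y'\ge(y/C)^{3/2}-1$ wherever $y\ge0$. If $y(0)\ge L$ with $L$ large, then $y'\ge cy^{3/2}$. Hence
\[
0<y(t)^{-1/2}\le y(0)^{-1/2}-\frac c2t,\qquad0\le t<\Tm.
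\]
This gives the bound for $\Tm$, and $u$ blows up by \eqref{eq:extend}. The last assertion follows from Lemma~\ref{lem:low-energy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
All solutions are global if $q\le0$ \cite{W19} or if $m-q>\frac{n-2}n$ \cite{TW}. Let $q>0$. If $m-q<\frac{n-2}n$, finite-time blow-up at every mass follows from Theorem~\ref{thm:main}(i) when $m<1$, and from the result of Cie\'slak and Stinner in the range \eqref{eq:CS} when $m\ge1$. If $m-q=\frac{n-2}n$ and $n\le4$, we apply Theorem~\ref{thm:main}(ii) when $m<1$ and Theorem~\ref{thm:critical} when $m\ge1$.
\end{proof}

\end{document}
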